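# Multilevel Private Information Retrieval: Nonlinear Gains and Undecidable Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** When all messages are protected against the same collusion pattern, the capacity of private information retrieval (PIR) from replicated servers is given by a linear program and is attained by linear codes. We show that both properties fail when messages have different privacy levels. For every integer polymatroid we construct a three-level system with four messages whose capacity meets the standard recursive upper bound if and only if the polymatroid is almost entropic. Consequently, nonlinear codes can achieve a strictly higher retrieval rate than all linear codes over all fields. A second construction shows that the capacity is undecidable already with two levels and three messages. All schemes use one round and have zero error and perfect privacy.

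## 1 Introduction

In the canonical PIR problem, a user retrieves one of $K$ messages from $N$ servers, each storing all the messages, without revealing which one. Sun and Jafar determined the capacity by a linear code and a converse that removes one message at a time [1]. Much of the later work asks how far this pair of arguments extends. Four lines of research are relevant here.

1. **Collusion.** The capacity is known when any $T$ servers collude [2]. Arbitrary collusion patterns were introduced in [3] and settled for replicated storage by Yao, Liu and Kang [4]. The capacity is $(1+\alpha+\cdots+\alpha^{K-1})^{-1}$, where $1/\alpha$ is the value of a fractional covering program, and a linear code attains it.
2. **Privacy levels.** Zhou, Tian, Sun and Plank [5] protect some messages against more colluding servers than others. They give two linear schemes and a recursive converse, and show by example that the converse can be loose. Server-dependent privacy requirements have been studied for graph-based storage [6].
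3. **Nonlinear codes.** In the $T$-colluding model, nonlinearity does not increase the capacity, although it can help to reduce storage [7]. Symmetric PIR with general response and collusion patterns is related to secret sharing, with an equivalence for linear schemes [8].
4. **The entropy region.** Linear codes are insufficient in network coding [9], where arbitrary entropy functions can be embedded [10]. Membership in the closed entropy cone is undecidable [11, 12].

We combine the first two lines, as in the following situation.

**Example 1.** Servers are run by several companies in several countries. No company should learn which message is requested. Two of the messages are politically sensitive, and the choice between them must also be hidden from the servers of any one country. The two requirements give two nested collusion patterns.

One might expect the linear program of [4] to extend to such systems. We prove that no such extension exists, because the capacity problem contains the whole entropy region. To our knowledge, this also gives the first strict advantage of nonlinear codes in the capacity of PIR from fully replicated servers. The construction needs non-threshold patterns, so it does not close the gap in [5] for threshold patterns.

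**Notations:** We write $i:j=\{i,\dots,j\}$. Entropies are in base $q$ unless stated otherwise. A choice over a large finite field is *generic* if it avoids the zeros of finitely many specified nonzero polynomials.

## 2 Problem Formulation

Each of $N$ servers stores independent messages $W_1,\dots,W_K$, uniform on $\mathbb F_q^L$. To retrieve $W_k$, the user sends random queries $Q^{[k]}_{1:N}$ that are independent of the messages. Server $n$ returns a function $A_n^{[k]}$ of its query and the messages, whose length is determined by the query. The queries and answers must determine $W_k$.

A *pattern* is a family of subsets of $1:N$ that is closed under taking subsets and contains all singletons.

**Definition 1.** A multilevel system is given by patterns $\mathcal P_1\supseteq\cdots\supseteq\mathcal P_h$ and integers $K_1<\cdots<K_h=K$. A scheme is private if $Q_T^{[k]}$ and $Q_T^{[k']}$ have the same law whenever $T\in\mathcal P_i$ and $k,k'\le K_i$.

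The model of [5] has $h=2$ and $\mathcal P_i=\{T:|T|\le T_i\}$. The expected total download $D$ does not depend on the demand, since single servers cannot distinguish demands. The capacity $C$ is the supremum of $L/D$ over all $q$, $L$ and schemes. The linear capacity $C_{\rm lin}$ is the same supremum over schemes whose answers are $\mathbb F_q$-linear in the messages.

A *polymatroid* on a finite set $V$ is a monotone submodular function $\rho$ on its subsets with $\rho(\emptyset)=0$. It is *almost entropic* if it is a limit of functions $U\mapsto H(X_U)$, with $H$ in bits. These polymatroids form a closed convex cone [16]. It is *almost linear* if it is a limit of functions $U\mapsto \frac1m\dim\sum_{v\in U}\Theta_v$, where the $\Theta_v$ are subspaces of a vector space. Rank functions of subspaces satisfy the Ingleton inequality, which in information notation reads
$$I(v_1;v_2)\le I(v_1;v_2|v_3)+I(v_1;v_2|v_4)+I(v_3;v_4).\tag{1}$$

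## 3 Main Result

**Theorem 1.** From any nonzero integer polymatroid $\rho$ one can compute an integer $b$ and a three-level system $\mathcal S_3(\rho)$ with four messages such that
$$C\le\frac{12b}{28b+1},$$
with equality if and only if $\rho$ is almost entropic. If $C_{\rm lin}$ equals this bound, then $\rho$ satisfies (1).

**Theorem 2.** From any nonzero integer polymatroid $\rho$ one can compute an integer $b$ and a two-level system $\mathcal S_2(\rho)$ with three messages such that
$$C\le\frac{12b+2}{15b+3}.$$
Equality holds if $\rho$ is almost linear, and only if $\rho$ is almost entropic.

The converses are proved in Section 5, and the schemes are given in Sections 6 and 7.

**Corollary 1.** There is a three-level system with four messages for which $C_{\rm lin}<C$.

*Proof.* Let $v_3,v_4$ be independent fair bits, and let $v_1,v_2$ be their AND and OR. The right side of (1) is zero and the left side is positive. The fifteen functions $U\mapsto\mathbf 1[U\cap J\ne\emptyset]$, $\emptyset\neq J\subseteq 1:4$, are entropic and form a basis of $\mathbb R^{15}$. Adding small nonnegative multiples of them makes our entropy function rational while keeping the violation. Scale it to be integral and apply Theorem 1. ∎

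**Corollary 2.** No algorithm decides whether the capacity of a given system equals a given rational number. This holds for three-level systems with four messages, and for two-level systems with three messages.

*Proof.* It is undecidable whether an integer polymatroid is almost entropic [12, Theorem 1.1]. With Theorem 1, this gives the first claim.

The second claim uses the reduction that proves that theorem. From a word in a fixed group with undecidable word problem, it computes a finite family of matroids. If the word is nontrivial, some member is almost linear [11]. If the word is trivial, no member is almost entropic [12]. By Theorem 2, some member yields a system meeting its bound exactly when the word is nontrivial. ∎

We add three comments.

1. The bound in Theorem 2 is $(1+\alpha+\alpha\beta)^{-1}$ with $\alpha=1/4$ and $\beta=1/(6b+1)$. This is the converse of [5, Theorem 1], with covering ratios in place of $T_1/N$ and $T_2/N$. Thus it is undecidable whether that converse is tight.
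2. Corollary 2 is sharp in the number of levels and of messages. A system with one level, or with two messages, is covered by [4].
3. In $\mathcal S_3(\rho)$ the first two messages are protected against all servers together. Theorem 1 can therefore also be read as a two-level result for messages of lengths $2L,L,L$.

## 4 A Gentle Start

### 4.1 The idea

Call the dependence of an answer on the last message its *noise*. When the last message is requested, the noise must carry that message. By privacy, coalitions in the smallest pattern then see high-entropy noise under every demand. When a sensitive message is requested, the noise is interference, so in an efficient scheme coalitions in the larger pattern see little of it.

We design the patterns so that these lower and upper bounds meet. On a designated set of servers, they force the noise to have entropy function $\rho$.

### 4.2 The two systems

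Multiplying $\rho$ by 3 changes none of the properties in question, so assume $r=\rho(V)=3u$ with $u$ an integer.

For an ordering $v_1,v_2,\dots$ of $V$, a *block* is a set of $r$ servers, of which $\rho(v_1,\dots,v_i)-\rho(v_1,\dots,v_{i-1})$ have label $v_i$. This is a form of free expansion; see [13]. Fix $b\ge2^{|V|}$ with $b\equiv4\pmod5$. The *gadget* $E$ is a disjoint union of $b$ blocks, chosen so that every $U\subseteq V$ is an initial segment of one of the orderings. Write $E(U)$ for the servers with labels in $U$. Then:

- **(B1)** Every block contains at most $\rho(U)$ servers of $E(U)$, by submodularity.
- **(B2)** Some block contains exactly $\rho(U)$ servers of $E(U)$.

Each system has $a$ copies $E_1,\dots,E_a$ of the gadget, *spare* servers $s_1,\dots,s_a$ of weight 0, and coloured *relay* servers of weight 1. The system $\mathcal S_2$ also has *anchor* servers $o_1,\dots,o_4$. Ignore all references to anchors in $\mathcal S_3$.

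| | $\mathcal S_3$ | $\mathcal S_2$ |
|---|---|---|
| $a$ | $3$ | $4$ |
| $c$ | $3r$ | $16u$ |
| $g$ | $4b$ | $6b+1$ |
| weight of a gadget server | $1$ | $2$ |
| weight of an anchor | none | $u$ |
| number of colours | $3r$ | $20u$ |
| relays of each colour | $3b$ | $3g/5$ |

In both systems the total weight is $\Lambda=cg$. Put $z=(\Lambda+c)/a$. The patterns come from three kinds of *generating sets*.

**Probe sets.** Choose $i$ and a block of $E_i$ uniformly. Include $s_i$. Independently, include each server of the block with probability $ab/g$, and $o_i$ with probability $a/g$. Add uniformly random relays of distinct colours until the weight is $c$. Any possible outcome is a probe set.

Each gadget server and anchor is included with probability $1/g$. So is each relay, by symmetry and because $c=\Lambda/g$. Each spare is included with probability $1/a>1/g$.

**Cover sets.** Choose $i$ uniformly and take $E_i\cup\{o_i,s_i\}\cup R$. Here $R$ is uniform among the sets that consist of a fraction $1/a$ of all relays and use exactly $(a-1)r$ colours. Each server is included with probability $1/a$.

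**Test sets.** For $U\subseteq V$, take $E_1(U)\cup I\cup\{o_3\}\cup R$. The set $I$ consists of $r-\rho(U)$ servers from one block of $E_2$. The relays in $R$ use exactly $(a-1)r$ colours, and
$$|R|=\Lambda/3\ \text{ in }\mathcal S_3,\qquad |R|=\Lambda/4-|E_1(U)|-|I|\ \text{ in }\mathcal S_2.$$

All these sets exist, because $(a-1)r$ colours contain $6br>\Lambda/3$ relays in $\mathcal S_3$ and $27ug/5>\Lambda/4$ relays in $\mathcal S_2$.

Let $\mathcal Q$ consist of the subsets of probe sets, and $\mathcal P$ of the subsets of all generating sets. Neither contains $1:N$.

- In $\mathcal S_3$, the set $\{W_1,W_2\}$ is protected against all coalitions, $W_{1:3}$ against $\mathcal P$, and $W_{1:4}$ against $\mathcal Q$.
- In $\mathcal S_2$, the set $\{W_1,W_2\}$ is protected against $\mathcal P$, and $W_{1:3}$ against $\mathcal Q$.

## 5 Capacity Upper Bounds

We use Shearer's inequality together with its equality case. The proof is in the appendix.

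**Lemma 1.** Let $\psi$ be a polymatroid on $1:N$, and let $T$ be a random set with $\Pr(n\in T)\ge\theta>0$ for all $n$. Then $\mathbb E\psi(T)\ge\theta\psi(1:N)$. If equality holds, then:

1. $\psi(n)=0$ whenever $\Pr(n\in T)>\theta$.
2. $\psi(S)=\sum_G\psi(S\cap G)$ for all $S$. The sum is over the classes $G$ of servers that no value of $T$ separates.

For probe sets the classes are single servers. For cover sets they are the single relays and the sets $E_i\cup\{o_i,s_i\}$.

**Lemma 2.** Let $f,\gamma$ be polymatroids that agree on $\mathcal Q$, with $\gamma(1:N)\ge\Lambda$. Then $f(1:N)\ge c$. If equality holds, $f(S)$ is the weight of $S$ for every $S\in\mathcal Q$.

*Proof.* For a random probe set, $f(1:N)\ge\mathbb Ef(T)=\mathbb E\gamma(T)\ge\Lambda/g=c$. Under equality, $\gamma(T)=c$ for every probe set. By Lemma 1, $\gamma$ is additive and vanishes on spares.

Any two relays can be exchanged in some probe set containing a gadget server, so $\gamma$ is constant on relays. Probe sets made only of relays and a spare show that this constant is 1. Probe sets with one further server then show that $\gamma$ equals the weight on gadget servers and anchors. ∎

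In the rest of this section, multiply $D$ and all entropies by $\Lambda/L$. All entropies are conditioned on the queries. Since $A_T$ depends on the queries only through $Q_T$, the quantity $H(A_T^{[k]}|W_{\mathcal K})$ is the same for demands that $T$ cannot distinguish.

### 5.1 Converse proof of Theorem 1

Define
$$\psi(S)=H(A_S^{[3]}|W_{1:2}),\qquad f(S)=H(A_S^{[3]}|W_{1:3}),\qquad\gamma(S)=H(A_S^{[4]}|W_{1:3}).$$
The queries for $W_1$ and $W_2$ have the same law, so their answers determine both messages. Decodability and privacy give
$$D\ge2\Lambda+\psi(T)\quad(T\in\mathcal P),\qquad\psi(1:N)=\Lambda+f(1:N).$$
Apply Lemma 2 to $f,\gamma$ and Lemma 1 to cover sets. This gives $D\ge2\Lambda+z=28br+r$. Since $\Lambda=12br$, the bound follows.

Now suppose that a sequence of schemes approaches the bound. Pass to a subsequence along which $\psi,f,\gamma$ converge, and keep these names for the limits. Then $\psi\le z$ on $\mathcal P$, and equality holds in both lemmas. Using $\psi\ge f$, a test set gives
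$$4br+r=z\ge\psi(E_1(U))+\psi(I)+\sum_{n\in R}\psi(n)\ge f(E_1(U))+r-\rho(U)+4br.$$
Thus $f(E_1(U))\le\rho(U)$. The reverse inequality follows from (B2) and Lemma 2. Hence
$$f(E_1(U))=\rho(U)\quad\text{for all }U\subseteq V.$$

The left side is a limit of scaled conditional entropy functions of the variables $A^{[3]}_{E_1(\{v\})}$, $v\in V$. So $\rho$ is almost entropic. If the schemes are linear, over any fields, these functions are scaled averages of rank functions, and $\rho$ satisfies (1). ∎

### 5.2 Converse proof of Theorem 2

Let $h,\psi,f$ be the averages over $k\in\{1,2\}$ of
$$H(A_S^{[k]}),\qquad H(A_S^{[k]}|W_{3-k}),\qquad H(A_S^{[k]}|W_{1:2}),$$
respectively. Let $\gamma(S)=H(A_S^{[3]}|W_{1:2})$. As before,
$$D\ge\sum_nh(n)\ge h(1:N)\ge\Lambda+\psi(T)\quad(T\in\mathcal P),\qquad\psi(1:N)=\Lambda+f(1:N).$$
Lemmas 1 and 2 give $D\ge\Lambda+z=20ug+4u$. Since $\Lambda=16ug$, the bound follows.

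Take limits along schemes approaching the bound. Equality holds in both lemmas and $\sum_nh(n)=h(1:N)$, so $h$ is additive. Also $h(n)\ge f(n)=2$ on gadget servers.

Independence of $W_1$ and $W_2$ gives $H(A|W_1)+H(A|W_2)\ge H(A)+H(A|W_{1:2})$, an inequality also used in [5, Proposition 1]. Therefore $2\psi\ge h+f$ on $\mathcal P$. A test set now gives
$$\frac\Lambda4+4u=z\ge\Big(|E_1(U)|+\tfrac12f(E_1(U))\Big)+2|I|+u+|R|.$$
Substituting $|R|$ and $|I|=3u-\rho(U)$ yields $f(E_1(U))\le2\rho(U)$. Equality follows from (B2) and Lemma 2. So $\rho$ is almost entropic. ∎

## 6 The Nonlinear Scheme

We now prove achievability in Theorem 1. Throughout, $P=(W_1,W_2)$ is treated as a single message.

### 6.1 Two auxiliary lemmas

The first lemma makes nearly equal marginals exactly equal. It is similar in spirit to the repair of almost $k$-wise independence in [14]. The second removes a small decoding ambiguity. Both are proved in the appendix, with constants depending only on $N$ and $K$.

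**Lemma 3.** Let $\mu^1,\dots,\mu^K$ be laws on a finite product $\prod_n\Omega_n$, where each $\Omega_n$ contains a symbol $\bot$. For $k\ge2$, let $\mathcal P^k$ be a pattern not containing $1:N$, and suppose $\|\mu^k_T-\mu^1_T\|_1\le\varepsilon$ for $T\in\mathcal P^k$. Then there are laws $\tilde\mu^k\ge(1-O(\varepsilon))\mu^k$ with $\tilde\mu^k_T=\tilde\mu^1_T$ for $T\in\mathcal P^k$. Every new point in their supports has a coordinate equal to $\bot$. They are rational if the $\mu^k$ are.

**Lemma 4.** Suppose that no pattern contains $1:N$ and that messages have length at most $2L$. Take private queries whose answers have fixed lengths, totalling $D\le 3L$. Suppose that, with probability at least $1-\varepsilon$ over the queries, every value of the answers leaves at most $q^{\varepsilon L}$ candidates for the desired message. Then there is a private zero-error scheme with download $D+O(\varepsilon L+1)$.

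We also use random precoding, as in [2]. If a list of linear functionals of a message is composed with a uniformly random invertible matrix, its law depends only on the linear relations within the list.

### 6.2 Specifying the noise

Fix a small $\delta>0$ and random variables $X_v$ with $|H(X_U)-\rho(U)|\le\delta$ bits for all $U$. Take three independent copies $X^{(1)},X^{(2)},X^{(3)}$, and $m$ i.i.d. samples of each. Let $q=2^{\lfloor m(1-3\delta)\rfloor}$. Below, $o(1)$ refers to $m\to\infty$, and $O(\cdot)$ hides constants that depend only on the system.

For $e\in E_i$ with label $v$, let $Y_e\in\mathbb F_q$ be a random hash of the samples of $X^{(i)}_v$. For each colour $j$, let $Z_j\in\mathbb F_q$ be a random hash of all the samples.

We use the following theorem [15, Theorem 1]. Hash i.i.d. sources independently, in the presence of side information. Suppose that for every nonempty set of hashes, the total rate is less than the joint entropy of their sources given the side information. Then the hashes are jointly uniform and independent of the side information, up to expected total variation $o(1)$.

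Let $T$ be a generating set with gadget part $S$ and colour set $\Gamma$. Sets of hashes within one block meet the rate condition by (B1). For sets that include a colour, the conditions are as follows.

- For a probe set, use no side information: $3r(1-3\delta)<3r-3\delta$.
- For a cover set, use $X^{(i)}$: $2r(1-3\delta)<2r-2\delta$.
- For a test set, use $X^{(1)}_U$ and hash $I$ as well: $(3r-\rho(U))(1-3\delta)<3r-\rho(U)-4\delta$.

Hence we can fix the hashes so that, up to total variation $o(1)$, the vector $Y$ is uniform on each block, and $Z_\Gamma$ is uniform and independent of $Y_S$ for each $T$.

A *row* assigns an element of $\mathbb F_q$ to each gadget server and relay. Its gadget part is denoted by $Y$. We define one law on rows for each demand.

**Demand $W_4$.** Let $\mu^4$ be uniform.

**Demand $W_3$.** Under $\mu^3$, gadget server $e$ gets $Y_e$ and every relay of colour $j$ gets $Z_j$. The row has entropy at most $3r+O(\delta)$, and $Y$ contains three independent, nearly uniform blocks. So $H(\text{row}|Y)=O(\delta)$.

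**Demand $P$.** Fix a $[3r,2r]$ MDS code $\mathcal C$ on the colours. We also view $\mathcal C$ as a space of rows that vanish on the gadgets and are constant on each colour. Let $\tau$ be the coset of a row modulo $\mathcal C$.

Start with the following law. The vector $Y$ is as above, conditioned on the samples of every $X^{(i)}_U$ being typical. The colour values are uniform and independent of $Y$.

This law is invariant under adding $\mathcal C$. Its $T$-marginal is therefore determined by the law of $Y_S$ and of the values on $\Gamma$ modulo $\mathcal C|_\Gamma$. This pair takes at most $q^{r+O(\delta)}$ values:

- For a probe set, $|S|+|\Gamma|-2r=r$.
- For a cover or test set, $|\Gamma|=2r$, and typicality bounds the number of values of $Y_S$.

By Carathéodory's theorem, we can replace the law of $\tau$ by one with at most $q^{r+O(\delta)}$ support points while preserving all these marginals. Keep the row uniform within its coset, and call the result $\mu^1$. Fix a block $I_0$. Since $Y_{I_0}$ is a nearly uniform function of $\tau$, we have $H(\tau|Y_{I_0})=O(\delta)$.

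Up to $o(1)$, the laws $\mu^1,\mu^3$ agree on $\mathcal P$, and all three laws agree on $\mathcal Q$. Approximate them by rational laws and apply Lemma 3 with $\bot=0$. The marginals now agree exactly. Entropies change by $o(1)$, so for large $m$,
$$H_{\mu^1}(\tau|Y_{I_0})=O(\delta),\qquad H_{\mu^3}(\text{row}|Y)=O(\delta),\qquad H_{\mu^4}(\text{row})\ge\Lambda-\delta/2.\tag{2}$$

### 6.3 Encoding, decoding, privacy, and performance

Let $t$ be a large multiple of all denominators of these laws. A *symbol* is an element of $\mathbb F_q^t$, and $L=\Lambda t$. Let $\mathcal T^k$ be the set of sequences of $t$ rows with empirical distribution exactly $\mu^k$.

**Encoding:** For demand $k$, draw a table $\theta:\mathbb F_q^L\to\mathcal T^k$ with independent uniform entries. The noise of server $n$ is its component of $\theta(W_4)$. Each server is sent only its own column of the table.

Fix a set $R_0$ of $4br$ relays using at least $2r$ colours. The answers have the same form for all demands.

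- A gadget server returns one symbol, equal to a $P$-part plus noise.
- A relay returns one symbol, equal to a $P$-part plus a $W_3$-part plus noise.
- Each spare returns $br$ symbols, each a $P$-part plus a $W_3$-part.
- The spares share, as evenly as possible, $13br+r$ further symbols that have only a $P$-part.
- As an exception, servers in $I_0\cup R_0$ have no $P$-part.

There are $28br+r$ symbols in total. Of these, $2\Lambda$ have a $P$-part and $\Lambda$ have a $W_3$-part.

These parts are linear functions of the randomly precoded messages. On the $W_3$-positions, let $\mathcal B$ be the code spanned by $\mathcal C$ and $4br-2r$ generic vectors, where $\mathcal C$ is zero on the spares. Choose the parts as follows.

| Demand | $P$-parts | $W_3$-parts |
|---|---|---|
| $P$ | independent | range over $\mathcal B$ |
| $W_3$ | MDS code of dimension $13br+r$ | independent |
| $W_4$ | MDS code of dimension $13br+r$ | MDS code of dimension $3br$ |

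The code $\mathcal C$ has rank $2r$ on any set of positions that includes $2r$ colours. So $\mathcal B$ has full rank on any such set of at most $4br$ positions. In particular, $R_0$ is an information set of $\mathcal B$.

**Decoding and correctness:** For an exact type, fixing one component leaves at most $q^{tH}$ possibilities for another, where $H$ is the corresponding conditional entropy.

For demand $P$, the answers from $I_0$ reveal $Y_{I_0}$. By (2), this leaves $q^{O(\delta)t}$ candidates for the sequence $\tau$. All interference lies in $\tau+\mathcal B$, so it is determined by $\tau$ and the answers from $R_0$. Subtracting it gives $P$.

For demand $W_3$, the symbols with only a $P$-part determine all $P$-parts. The gadget servers then reveal $Y$. By (2), this leaves $q^{O(\delta)t}$ candidates for the noise, and each candidate determines $W_3$.

For demand $W_4$, the spares determine all $P$-parts and all $W_3$-parts. The user thus learns $\theta(W_4)$. For large $t$, (2) gives $|\mathcal T^4|\ge q^{(\Lambda-\delta)t}$. The probability that some value of $\theta$ has at least $M=\lceil q^{2\delta t}\rceil$ preimages is at most $q^{\Lambda t}(q^{\delta t})^M/M!$, which tends to zero.

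**Privacy:** A generating set $T$ sees at most $5br+r+\lceil(13br+r)/3\rceil\le13br+r$ symbols with a $P$-part. These parts are therefore independent under every demand.

It sees at most $4br$ symbols with a $W_3$-part, and it includes at least $2r$ colours. These parts are independent under demands $P$ and $W_3$. A probe set sees at most $3r+br\le3br$ of them, so for probe sets they are also independent under demand $W_4$.

Finally, the table restricted to $T$ has independent entries, each uniform on the type class of $\mu^k_T$. These marginals agree wherever privacy requires it. Together with the precoding, this gives exact privacy.

**Performance:** Lemma 4 gives a zero-error scheme with download $(28br+r+O(\delta))t$ and message length $12brt$. Letting $\delta\to0$ completes the proof of Theorem 1. ∎

## 7 The Two-Level Scheme

We now prove achievability in Theorem 2. As in the non-uniform successive cancellation scheme of [5], noise is cancelled together with the undesired sensitive message.

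### 7.1 Specifying the gadget vectors

Fix $\delta>0$ and subspaces $\Theta_v$ whose ranks, divided by $m$, are within $\delta$ of $\rho$. Taking direct sums makes $m$ large. A subspace arrangement over any field specializes to one over a finite field with the same ranks [17]. We extend that field as needed for generic choices.

A *symbol* now consists of $t=\lfloor(1-\delta)m\rfloor$ field elements. Dimensions are measured in symbols, and $L=\Lambda t$.

Use four independent copies of the arrangement, one for each $E_i$. Give a gadget server $e$ with label $v$ a generic $t$-tuple $y_e$ from the corresponding copy of $\Theta_v$. By (B1) and Rado's theorem on independent transversals [17], the tuples in each block are independent.

Write $\operatorname{rk}S$ for the dimension spanned by $y_S$. By (B2), there is $\eta=O(\delta)$, with $\eta t$ an integer, such that
$$r\le\operatorname{rk}S\le r+\eta\tag{3}$$
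whenever $S$ is the gadget part of a cover or test set. All the $y_e$ together span a space $\mathcal Y$ with $4r\le\dim\mathcal Y\le4r+4\eta$.

### 7.2 Encoding, decoding, privacy, and performance

**Encoding:** All three messages are randomly precoded. Noise is now a linear function of $W_3$. The answers have the following form.

- A gadget server returns a $W_1$-symbol ($W_1$-part plus noise) and a $W_2$-symbol ($W_2$-part plus noise).
- An anchor returns $u$ noise symbols.
- A relay returns one symbol, equal to a $W_1$-part plus a $W_2$-part plus noise.
- A spare returns $br+u$ noiseless $W_1$-symbols and $br+u$ noiseless $W_2$-symbols.

Each message occurs in exactly $\Lambda$ symbols, and there are $\Lambda+z$ symbols in total.

For demand $W_3$, the noise symbols are independent. The $W_1$-parts form an MDS code of dimension $4(br+u)$, and so do the $W_2$-parts.

For demand $W_k$ with $k\in\{1,2\}$, put $j=3-k$. The $W_k$-parts are independent. The remaining parts are chosen in four steps.

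1. Among the functionals of $W_3$, take a copy of $\mathcal Y$ and an independent space $\Omega$ of dimension $4u+2\eta$. The anchors return independent elements of $\Omega$. The $W_j$-symbol of gadget server $e$ has noise $y_e$. Its $W_k$-symbol has noise $\Phi(y_e)$, where $\Phi:\mathcal Y\to\Omega$ is a generic linear map.
2. The gadget servers and spares have $\Lambda/4$ symbols with a $W_j$-part. Make these parts independent. Add $4\eta$ further independent functionals of $W_j$, and call the whole span $\mathcal B$.
3. Let $\mathcal Z$ be spanned by $\Omega$, the $W_j$-symbols of the gadget servers and spares, and the $4\eta$ added functionals. It projects onto $\mathcal B$ and onto $\Omega\oplus\mathcal Y$. Its noiseless subspace $\mathcal Z_0=\mathcal Z\cap\mathcal B$ has dimension $\Lambda/4+4\eta-\dim\mathcal Y\ge\Lambda/4-4r$.
4. Give each colour a generic symbol of $\mathcal Z$. A relay returns its $W_k$-part, plus the symbol of its colour, plus its own generic symbol of $\mathcal Z_0$.

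**Decoding and correctness:** For demand $W_3$, the spares determine all $W_1$-parts and $W_2$-parts. The user subtracts them and recovers $W_3$.

For demand $W_k$, all interference lies in $\mathcal Z$. The symbols without a $W_k$-part reveal all but $6\eta$ dimensions of $\mathcal Z$. So at most $q^{6\eta t}$ candidates for $W_k$ remain.

**Privacy:** It suffices to compare the linear relations seen by a generating set $T$. Let $S$ be its gadget part and $\Gamma$ its colour set. Let $p\in\{0,br+u\}$ be the number of $W_j$-symbols it receives from spares. First take demand $W_k$.

*Noise.* Since $u+\operatorname{rk}S\le\dim\Omega$, the map $\Phi$ is injective on the span of $y_S$, and its image is independent of the anchor noise in $T$. The anchor noise, the gadget noise and the $|\Gamma|$ colours need at most $16u+2\eta$ dimensions. This follows from (3) for cover and test sets, and from the weight $c$ for probe sets. The colour noises are generic in $\Omega\oplus\mathcal Y$, which has at least this dimension.

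The only relations in the noise are therefore:

- the relations of $y_S$, within the $W_1$-symbols;
- the same relations within the $W_2$-symbols;
- equality among relays of the same colour.

This list does not depend on $k$.

*The $W_j$-parts.* Those of the gadget servers and spares in $T$ span a space $\mathcal O$ of dimension $|S|+p$, and
$$\dim(\mathcal O\cap\mathcal Z_0)=|S|-\operatorname{rk}S+p.$$
In a cover or test set there are $\Lambda/4-|S|-p$ relays, using $3r$ colours. Choose one relay of each colour and subtract its $W_j$-part from those of the other relays of that colour. The differences are generic in $\mathcal Z_0$. By (3), their number satisfies
$$\Lambda/4-|S|-p-3r\le\dim\mathcal Z_0-\dim(\mathcal O\cap\mathcal Z_0).$$
So they are independent modulo $\mathcal O$. A probe set has no such differences.

The chosen relays have generic $W_j$-parts in $\mathcal B$, and $T$ sees at most $\Lambda/4$ symbols with a $W_j$-part. Hence all its $W_j$-parts are independent, as are its $W_k$-parts. Thus $T$ cannot distinguish demands $W_1$ and $W_2$.

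For a probe set, $S$ lies in a block and the colours are distinct, so there are no relations at all. Under demand $W_3$ there are none either, because a probe set sees at most $16u+br+u\le4(br+u)$ positions of each MDS code.

**Performance:** Lemma 4 gives a zero-error scheme with download $(\Lambda+z+O(\delta))t$. Letting $\delta\to0$ completes the proof of Theorem 2. ∎

## 8 Conclusion

With replicated storage and arbitrary collusion, one privacy level leads to a linear program. Two levels make the exact capacity undecidable, and three levels can require nonlinear codes.

Our systems have many servers, and we have not estimated the size of the nonlinear gain. Undecidability of the exact value does not exclude good approximations. We also leave open whether nonlinear codes help with two levels and equal message lengths, and whether they help for the threshold patterns of [5].

## Appendix

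*Proof of Lemma 1.* Order the servers, and let $d_n\ge0$ be the increment of $\psi$ at $n$. Submodularity gives $\psi(T)\ge\sum_{n\in T}d_n$. Taking expectations proves the inequality.

Under equality, every ordering satisfies $\psi(T)=\sum_{n\in T}d_n$ for all possible $T$, and $d_n=0$ whenever $\Pr(n\in T)>\theta$. Placing $n$ first proves item 1. Placing $T$ last gives $\psi(T)+\psi(T^c)=\psi(1:N)$. By submodularity,
$$0\le\psi(S\cap T)+\psi(S\setminus T)-\psi(S)\le\psi(T)+\psi(T^c)-\psi(1:N)=0.$$
Splitting $S$ successively by all possible $T$ proves item 2. ∎

*Proof of Lemma 3.* Let $\Pi_S$ act on measures by overwriting the coordinates outside $S$ with $\bot$. Then $\Pi_S\Pi_{S'}=\Pi_{S\cap S'}$. Put
$$R_T=\sum_{S\subseteq T}(-1)^{|T\setminus S|}\Pi_S.$$
Inclusion–exclusion shows that $\Pi_SR_T$ equals $R_T$ if $T\subseteq S$ and is zero otherwise. It also gives $\sum_{T\subseteq S}R_T=\Pi_S$.

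Set $\Delta^1=0$ and $\Delta^k=\sum_{T\in\mathcal P^k}R_T(\mu^1-\mu^k)$. Then $\mu^k+\Delta^k$ has the same marginals as $\mu^1$ on $\mathcal P^k$, and $\|\Delta^k\|_1\le3^N\varepsilon$. Since $1:N\notin\mathcal P^k$, every point in the support of $\Delta^k$ has a coordinate $\bot$.

Let $\Xi$ be the sum of the negative parts of all the $\Delta^k$. The laws
$$\tilde\mu^k=\frac{\mu^k+\Delta^k+\Xi}{1+\|\Xi\|_1}$$
have the required properties. ∎

*Proof of Lemma 4.* Identify each query with the function it asks the server to compute. Condition each query law on the stated event. The required marginals then agree up to $O(\varepsilon)$.

Given the queries, let $\lambda(W_{1:K})\in\mathbb F_q^{\lceil\varepsilon L\rceil}$ be the index of the desired message in the list of candidates consistent with the answers. Draw functions $\lambda_1,\dots,\lambda_N$ uniformly subject to $\sum_n\lambda_n=\lambda$, and ask server $n$ for $\lambda_n(W_{1:K})$ as well. Decoding is now exact. Any proper subset of these functions is uniform and independent of the other queries, so the distances between marginals are unchanged.

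Apply Lemma 3, with $\bot$ standing for the query "send all messages". Privacy becomes exact. Every new query tuple contains a $\bot$ and is therefore decodable. These changes add $O(\varepsilon L+1)$ to the expected download. ∎
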